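\documentclass{amsart}

\title[Disjoint Fatou-Bieberbach Domains]{Disjoint Fatou-Bieberbach Domains From Runge's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\begin{abstract}
We give a short proof of Wold's theorem that $\CC^k$, $k\geq 2$,
contains any prescribed finite or countable number of disjoint
Fatou-Bieberbach domains, each of which has the whole complement of
their union as its boundary. The domains come from a single recursion
$u_{n+1}=u_{n-1}+g_n(u_n)$, where the $g_n$ are polynomials in one
variable. The tools are Runge's theorem in the plane and Montel's
theorem.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is Wold's paper [12], whose main theorem we prove
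by elementary means. Section 2 fixes the notation. Section 3 contains
a convergence lemma for sequences of automorphisms, and Section 4
records the case of Runge's theorem that we need. In Section 5 the two
are combined to prove the following result, which is Theorem 1 in
[12]:

\begin{theorem}
Let $k\geq 2$, let $m\in\NN\cup\{\infty\}$, and let
$J=\{j\in\NN;\ j\leq m\}$. There are Fatou-Bieberbach domains
$\Omega_j\subset\CC^k$, $j\in J$, such that:

\smallskip

(i) the domains $\Omega_j$ are pairwise disjoint,

(ii) a point of $\CC^k$ that lies in none of the domains lies in
$\partial\Omega_i$ for every $i\in J$.
\end{theorem}

In particular the union of the domains is dense, which settled a
question of Rosay and Rudin [9]. Wold obtains the domains as attracting
basins of a sequence of automorphisms. He first proves that such basins
are biholomorphic to $\CC^k$ under a condition on the rates of
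contraction. He then builds each automorphism by two applications of
the Forstneri\v c-Rosay approximation theorem [7], a part of
Anders\'en-Lempert theory [1], while keeping a growing union of balls
polynomially convex. Bera [2, Theorem 1.6] adapted this method to
biholomorphic images of more general basins. We know of no other proof.

The proof below needs no Anders\'en-Lempert theory, no polynomial
convexity in several variables and no theorem on attracting basins.
Each step is one shear of $\CC^2$. The future domains are represented
by disjoint discs in one variable, and the shear is almost a
translation over each disc. It moves the discs far apart in the other
variable, and then the two variables change roles. The property (ii)
comes from a simple alternative. If a ball projects into the union of
the discs, then it projects into one of them, and the corresponding
domain absorbs the whole ball. If it does not, then the ball has a point
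at which the shear is still free, and we send that point to whichever
domain we like.

Several ingredients are borrowed. Shears that are close to different
translations on different regions were used by Dixon and Esterle [4] to
construct Fatou-Bieberbach domains; see also Bera and Verma [3].
Alternating shears also underlie the constructions of Stens\o nes [11],
Globevnik [8] and Forstneri\v c [6]. Lemma 1 is a version of the
standard convergence lemma of this push-out method (see [4] and
[5, Proposition 4.4.1 and Corollary 4.4.2]), and we prove it in full.
Capturing a dense set of points goes back to [9, Theorem 8.5], and from
[12] we keep the plan of starting one new domain at each step and
feeding points to all of them. What we add is the recursion in Section
5 with its separating discs, and the alternative just described. The
other results of [12] are not considered here.

\section{Definitions and Notation}

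We write $\NN=\{1,2,\dots\}$. On $\CC^2$ we use the norm
$\|(z,w)\|=\max\{|z|,|w|\}$, and we put $P_R=\{x\in\CC^2;\ \|x\|\leq
R\}$. The closed disc in $\CC$ with center $a$ and radius $R$ is denoted
$\overline\triangle_R(a)$, and $Aut(\CC^2)$ is the group of holomorphic
automorphisms of $\CC^2$.

\begin{defin}
A Fatou-Bieberbach domain is an open set $\Omega\subset\CC^k$ which is
biholomorphic to $\CC^k$ and different from $\CC^k$.
\end{defin}

\begin{defin}
A shear is an automorphism of $\CC^2$ of the form
$(z,w)\mapsto(z+h(w),w)$ or $(z,w)\mapsto(z,w+h(z))$, where $h$ is
entire. Its inverse is obtained by replacing $h$ with $-h$.
\end{defin}

\section{Fatou-Bieberbach Domains As Sets of Bounded Orbits}

\begin{lemma}
Let $N\in\NN$, let $\{R_n\}_{n\geq N}$ increase to $\infty$, and let
$\{\Phi_n\}_{n\geq N}\subset Aut(\CC^2)$. Put
$S_n=\Phi_{n+1}\circ\Phi_n^{-1}$, and assume that $S_n$ and $S_n^{-1}$
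move each point of $P_{R_n}$ by at most $2^{-n}$. Then
$$
\Omega=\{p\in\CC^2;\ \text{the sequence }\{\Phi_n(p)\}\text{ is bounded}\}
$$
is open and biholomorphic to $\CC^2$, and it contains
$K_n=\Phi_n^{-1}(P_{R_n-1})$ for all $n\geq N$.
\end{lemma}

\begin{proof}
Let $l\geq n\geq N$ and $x\in P_{R_n-1}$. Apply to $x$ the maps
$S_n,\dots,S_{l-1}$ in this order, or their inverses in the opposite
order. The map with index $\nu$ moves points of $P_{R_n}$ by at most
$2^{-\nu}$, and $\sum_{\nu\geq n}2^{-\nu}=2^{1-n}\leq 1$. So we never
leave $P_{R_n}$, and
\begin{align}
\|\Phi_l\circ\Phi_n^{-1}(x)-x\|&\leq 2^{1-n},\label{forward}\\
\|\Phi_n\circ\Phi_l^{-1}(x)-x\|&\leq 2^{1-n}.\label{backward}
\end{align}

By (\ref{forward}) we have $\Phi_l(K_n)\subset P_{R_n}$ for all $l\geq
n$. Hence $K_n\subset\Omega$, and $\|\Phi_{l+1}-\Phi_l\|\leq 2^{-l}$ on
$K_n$. Since $R_n\to\infty$, each point of $\Omega$ is an interior point
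of some $K_n$. Thus $\Omega$ is open, and $\Phi_l$ converges locally
uniformly on $\Omega$ to a holomorphic map $\Phi\colon\Omega\to\CC^2$.

By (\ref{backward}) the maps $\Phi_l^{-1}$, $l\geq n$, send $P_{R_n-1}$
into the compact set $\Phi_n^{-1}(P_{R_n})$. By Montel's theorem a
subsequence of $\{\Phi_l^{-1}\}$ converges locally uniformly on $\CC^2$
to a holomorphic map $\Psi$. For any $x\in\CC^2$, passing to the limit
in (\ref{backward}) gives $\|\Phi_n(\Psi(x))-x\|\leq 2^{1-n}$ for all
large $n$. So $\Psi(x)\in\Omega$ and $\Phi(\Psi(x))=x$. For any
$p\in\Omega$, passing to the limit along the subsequence in
$p=\Phi_l^{-1}(\Phi_l(p))$ gives $p=\Psi(\Phi(p))$. Hence $\Phi$ is a
biholomorphism onto $\CC^2$.
\end{proof}

\section{Polynomial Approximation}

Runge's theorem [10, Theorem 13.7] says that if $K\subset\CC$ is compact
with connected complement, then every function holomorphic near $K$ is a
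uniform limit of polynomials on $K$. We only apply it to locally
constant functions.

\begin{lemma}
Let $E_1,\dots,E_r\subset\CC\setminus\{0\}$ be pairwise disjoint sets,
each a finite disjoint union of closed discs and points. For any
$c_1,\dots,c_r\in\CC$ and $\epsilon>0$ there is a polynomial $g$ with
$g(0)=0$ and $|g-c_j|\leq\epsilon$ on $E_j$ for $j=1,\dots,r$.
\end{lemma}

\begin{proof}
The set $K=\{0\}\cup E_1\cup\dots\cup E_r$ has connected complement. Take
a polynomial $f$ which is within $\epsilon/2$ of $0$ at the origin and
within $\epsilon/2$ of $c_j$ on $E_j$, and put $g=f-f(0)$.
\end{proof}

\section{Disjoint Fatou-Bieberbach Domains With a Common Boundary}

\emph{Proof of Theorem 1:} It is enough to treat $k=2$, since for $k>2$
we may use the products $\Omega_j\times\CC^{k-2}$.

Put $J_n=\{j\in J;\ j\leq n\}$. Let $(U_n,i_n)$, $n\in\NN$, be a list of
all pairs consisting of an open ball in $\CC^2$, with rational center
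and radius, and an element of $J$. By repeating pairs if necessary, we
arrange that $i_n\in J_n$.

We will define polynomials $u_n$ on $\CC^2$ and radii $R_n$, starting
from
$$
u_0(z,w)=z,\qquad u_1(z,w)=w,\qquad R_0=R_1=1.
$$
Once $u_n$ and $R_n$ are defined, we write
$$
x_{n,j}=u_n-3jR_n,\qquad D_{n,j}=\overline\triangle_{R_n}(3jR_n)
\qquad (j\in J).
$$
For fixed $n$ these discs are pairwise disjoint and do not contain $0$.

Let $n\geq 1$. Suppose that the polynomials and the radii are defined up
to index $n$, and that $(u_{n-1},u_n)\in Aut(\CC^2)$. Then $u_n(U_n)$ is
open and connected. We make three choices.

\smallskip

(a) We choose sets $E_{n,j}$, $j\in J_n$. If $u_n(U_n)$ is contained in
$\bigcup_{j\in J_n}D_{n,j}$, then by connectedness it is contained in
one of the discs, and we let $E_{n,j}=D_{n,j}$ for all $j\in J_n$.
Otherwise the part of $u_n(U_n)$ outside these discs is open and
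nonempty, so it contains a point $a\neq 0$. We then let
$E_{n,i_n}=D_{n,i_n}\cup\{a\}$, and $E_{n,j}=D_{n,j}$ for $j\neq i_n$.
Thus
\begin{equation}\label{alternative}
u_n(U_n)\subset E_{n,j}\ \text{ for some } j\in J_n,
\qquad\text{or}\qquad u_n(U_n)\cap E_{n,i_n}\neq\emptyset.
\end{equation}

(b) We choose $R_{n+1}\geq R_n+1$ so large that
\begin{equation}\label{radius}
\max\{|x_{n-1,j}|,|x_{n,j}|\}\leq R_{n+1}-2\quad\text{on } U_n,
\quad\text{for all } j\in J_n.
\end{equation}

(c) By Lemma 2 we choose a polynomial $g_n$ with $g_n(0)=0$ and
\begin{equation}\label{runge}
|g_n-3j(R_{n+1}-R_{n-1})|\leq 2^{-n}\quad\text{on } E_{n,j},
\quad\text{for all } j\in J_n.
\end{equation}

\smallskip

Now put
$$
u_{n+1}=u_{n-1}+g_n(u_n).
$$
The map $(u_n,u_{n+1})$ is $(u_{n-1},u_n)$ followed by a shear and an
interchange of the coordinates, so it is an automorphism, and the
induction continues. We claim that the theorem holds with
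$$
\Omega_j=\{p\in\CC^2;\ \text{the sequence }\{x_{n,j}(p)\}_n
\text{ is bounded}\},\qquad j\in J.
$$

First we check that these are Fatou-Bieberbach domains. Fix $j\in J$.
The recursion can be written as
\begin{equation}\label{recursion}
x_{n+1,j}-x_{n-1,j}=g_n(u_n)-3j(R_{n+1}-R_{n-1})=h_{n,j}(x_{n,j}),
\end{equation}
where $h_{n,j}(t)=g_n(t+3jR_n)-3j(R_{n+1}-R_{n-1})$. If $n\geq j$, then
(\ref{runge}) gives $|h_{n,j}(t)|\leq 2^{-n}$ for $|t|\leq R_n$. Define
automorphisms
$$
\Phi_{n,j}=(x_{n-1,j},x_{n,j})\ \text{ for $n$ odd},\qquad
\Phi_{n,j}=(x_{n,j},x_{n-1,j})\ \text{ for $n$ even}.
$$
By (\ref{recursion}) the map $\Phi_{n+1,j}\circ\Phi_{n,j}^{-1}$ is the
shear $(z+h_{n,j}(w),w)$ for $n$ odd, and the shear $(z,w+h_{n,j}(z))$
for $n$ even. So Lemma 1 applies with $N=j$, and $\Omega_j$ is open and
biholomorphic to $\CC^2$. Since every $g_n$ vanishes at $0$, every $u_n$
vanishes at the origin. Hence $x_{n,j}(0)=-3jR_n$ is unbounded, and
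$\Omega_j\neq\CC^2$, even when $m=1$.

For $i\neq j$ the difference $x_{n,i}-x_{n,j}=3(j-i)R_n$ is unbounded.
This proves (i).

To prove (ii) we observe that for $n\in\NN$ and $j\in J_n$,
\begin{equation}\label{capture}
p\in U_n\ \text{ and }\ u_n(p)\in E_{n,j}\quad\Longrightarrow\quad
p\in\Omega_j.
\end{equation}
Indeed, (\ref{runge}) and (\ref{recursion}) give
$|x_{n+1,j}(p)-x_{n-1,j}(p)|\leq 1$. By (\ref{radius}) we get
$\|\Phi_{n+1,j}(p)\|\leq R_{n+1}-1$, and so $p\in\Omega_j$ by Lemma 1.

Now let $q$ be a point in none of the domains, let $i\in J$, and let $V$
be a neighborhood of $q$. Choose $n$ with $q\in U_n\subset V$ and
$i_n=i$. The first alternative in (\ref{alternative}) is impossible,
since by (\ref{capture}) it would put $q$ in some $\Omega_j$. So the
second one holds, and by (\ref{capture}) the ball $U_n$ meets
$\Omega_i$. Thus $q\in\overline{\Omega_i}\setminus\Omega_i
=\partial\Omega_i$, which proves (ii). \ $\square$

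\medskip

The construction gives two further properties. The maps $\Phi_{n,j}$
have Jacobian determinant $1$, so the biholomorphism
$\Phi=\lim_n\Phi_{n,j}\colon\Omega_j\to\CC^2$ preserves volume. Also,
each $\Omega_j$ is Runge, as are the domains in [12], because a
holomorphic function $f$ on $\Omega_j$ is the locally uniform limit of
the entire functions $f\circ\Phi^{-1}\circ\Phi_{n,j}$.

\bigskip

\centerline{\bf Bibliography}

\medskip

[1] E. Anders\'en, L. Lempert: \emph{On the group of holomorphic
automorphisms of $\CC^n$}, Invent. Math. 110, 371--388, 1992.

[2] S. Bera: \emph{Examples of non-autonomous basins of attraction--II},
arXiv:1801.06321.

[3] S. Bera, K. Verma: \emph{Some aspects of shift-like automorphisms of
$\CC^k$}, arXiv:1309.3392.

[4] P. G. Dixon, J. Esterle: \emph{Michael's problem and the
Poincar\'e-Fatou-Bieberbach phenomenon}, Bull. Amer. Math. Soc. 15,
127--187, 1986.

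[5] F. Forstneri\v c: \emph{Stein Manifolds and Holomorphic Mappings},
Springer, 2011.

[6] F. Forstneri\v c: \emph{Hyperbolic complex contact structures on
$\CC^{2n+1}$}, arXiv:1607.05010.

[7] F. Forstneri\v c, J.-P. Rosay: \emph{Approximation of biholomorphic
mappings by automorphisms of $\CC^n$}, Invent. Math. 112, 323--349,
1993.

[8] J. Globevnik: \emph{On Fatou-Bieberbach domains}, Math. Z. 229,
91--106, 1998.

[9] J.-P. Rosay, W. Rudin: \emph{Holomorphic maps from $\CC^n$ to
$\CC^n$}, Trans. Amer. Math. Soc. 310, 47--86, 1988.

[10] W. Rudin: \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill,
1987.

[11] B. Stens\o nes: \emph{Fatou-Bieberbach domains with
$C^\infty$-smooth boundary}, Ann. of Math. 145, 365--377, 1997.

[12] E. F. Wold: \emph{Fatou-Bieberbach domains}, Internat. J. Math. 16,
1119--1130, 2005; arXiv:math/0410212.

\end{document}
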